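\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\J}{\mathcal{J}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\huge Supersonic Bose-Einstein beams:}\\[3mm]
{\huge Stability of the flow past an obstacle}\\[10mm]
{\bf Abstract}
\end{center}

We determine the linear stability of the stationary supersonic flows of a
dilute one-dimensional condensate past an obstacle. These flows are flat
down-stream and carry a cnoidal wake up-stream. For a point obstacle the
problem is solved at every velocity and every strength for which the flow
exists. A repulsive obstacle has no growing mode. An attractive one has
exactly one complex conjugate pair of them, and the flow is then also
non-linearly unstable. For a weak obstacle of arbitrary shape we obtain a
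sharp criterion in terms of two Fourier components of the potential, and the
growth rate in closed form. In particular a gentle bend of the guide
generically destabilizes a supersonic beam.

\section{Introduction}

A guided Bose-Einstein condensate can flow steadily past an obstacle in two
ranges of velocity. Slow beams are superfluid. Fast beams are partly
reflected, and the reflected atoms build a standing wave in front of the
obstacle. Leboeuf and Pavloff \cite{LP} classified the stationary profiles in
both ranges. They showed that above the speed of sound the radiation condition
selects a single profile, flat down-stream, which they called the C-solution.
They left the stability of their solutions as an open question.

Much has since been learned about the subsonic flows first studied by Hakim
\cite{Hak}, for which there are now theorems on existence \cite{Mar,ALM} and on
stability \cite{ILR,AC}. On the supersonic side one knows the drag \cite{Pav},
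the domain of existence of the C-solutions \cite{Huy}, and the shock waves
that replace them outside this domain \cite{Les,KP}. The evidence on their
stability comes from time-dependent simulations \cite{Par,Huy}. Related studies
concern step-like flows that are flat on both sides, in condensates \cite{MP}
and in water channels. In the latter case Keeler and Blyth \cite{KB} found
numerically that a bump is stable and a dip unstable. To our knowledge the
unstable spectrum of a condensate flow with a wake has not been determined. Two
things make this difficult: the energy of the perturbations has no definite
sign, and the background is modulated up to infinity.

The aim of this work is to determine that spectrum in the low density regime,
where the non-linearity is cubic. For the potential $\lambda\,\delta(x)$ the
domain of existence (region I of Ref.~\cite{LP}) is symmetric under
$\lambda\to-\lambda$. We prove that its repulsive half is spectrally stable and
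that its attractive half is unstable everywhere. For a weak potential of any
shape, we show that stability is decided by comparing the area of the potential
with the amplitude of the wake.

The mechanism is the following. A supersonic beam has a negative energy
excitation whose group velocity vanishes in the frame of the obstacle. A well
binds this excitation, while the wake tends to unbind it. Once bound, it
radiates positive energy and therefore grows. Such an amplification is familiar
from black hole lasers \cite{BHL} and from the theory of embedded eigenvalues
\cite{CPV}. Here it needs no sonic horizon and no minimum strength of the
obstacle.

We use the integrability of the equation outside the obstacle, through the
squared eigenfunctions and the higher conservation law that were applied to
free cnoidal waves in Refs.~\cite{BDN,GP}. The birth of the unstable mode is an
edge bifurcation in the sense of Ref.~\cite{KS}. The step that allows us to go
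beyond perturbation theory is an inequality for the flux of the higher
conserved quantity at the obstacle.

Section~\ref{setup} fixes the notation, and Sec.~\ref{free} describes the
perturbations on each side of the obstacle. Weak obstacles are treated in
Sec.~\ref{weak} and the $\delta$ peak in Sec.~\ref{delta}; each of these two
sections ends with a precise statement of its result. Orders of magnitude are
given in Sec.~\ref{exp} and conclusions in Sec.~\ref{conc}. The Appendix derives
the non-linear instability from the linear one.

\section{Stationary flows and their perturbations}\label{setup}

We take $\hbar$, the atomic mass, the down-stream density and the down-stream
speed of sound as units. The beam moves from left to right, with down-stream
velocity $v>1$, and obeys
\begin{equation}\label{gp}
i\partial_t\psi=-\tfrac12\psi''+\left(V(x)+|\psi|^2-\mu\right)\psi ,
\qquad \mu=1+v^2/2 .
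\end{equation}
The real potential $V$ is either integrable and zero outside $[-L,L]$, or equal
to $\lambda\,\delta(x)$. In the second case $\pm L$ stands for $0^\pm$. The
following constants will be used throughout:
\begin{equation}\label{const}
w=\frac{v+\sqrt{v^2+8}}{4},\qquad m_*=\sqrt{2w^2-1},\qquad
h_*=\frac{(w^2-1)^{3/2}}{w}.
\end{equation}
One has $v=2w-1/w$ and $1<w<m_*<v$.

The C-solution $\psi_0$ is the stationary solution equal to $e^{ivx}$ for $x>L$.
With $n=|\psi_0|^2$ we set
\[
u=\frac{v}{2n},\qquad \beta=\frac{n'}{4n},\qquad \nu=\frac{\mu-n}{2}-u^2 ,
\]
so that $\psi_0'/\psi_0=2\beta+2iu$. The stationary equation gives
\begin{equation}\label{back}
n'=4\beta n,\quad u'=-4\beta u,\quad \nu'=\beta(8u^2-2n),\quad
\beta'=V-2\nu-2\beta^2 .
\end{equation}
Where $V=0$ the quantity
\begin{equation}\label{b}
b^2=n\beta^2+\tfrac12\left[W(n)-W(1)\right],\qquad
W(n)=\mu n-\frac{n^2}{2}+\frac{v^2}{2n},
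\end{equation}
is constant. It vanishes down-stream, and its up-stream value measures the
wake. The function $W$ has a local minimum at $n=1$ and a local maximum at
$n=m_*^2$, where $W-W(1)=2h_*^2$. As in Ref.~\cite{LP}, we consider flows whose
up-stream density stays in this well. The up-stream profile is then flat for
$b=0$, a cnoidal wave for $0<b^2<h_*^2$, and a portion of a soliton for
$b^2=h_*^2$.

For the $\delta$ peak, $n(0)=1$ and $\beta(0^-)=-\lambda$. We then take
$b=-\lambda$, and the C-solution exists for $|\lambda|\le h_*$. This is region
I of Ref.~\cite{LP}.

We now write $\psi=\psi_0(1+\rho+i\theta)$ and linearize:
\begin{equation}\label{lin}
2n\,\partial_t\rho=-(2v\rho+n\theta')',\qquad
\partial_t\theta=\tfrac12\rho''+2\beta\rho'-2u\theta'-2n\rho .
\end{equation}
We look for complex solutions proportional to $e^{2\gamma t}$, and also write
$\gamma=-ih$, so that $2h$ is the frequency. For $\gamma\neq0$ define $\phi$ and
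$\zeta$ by $2v\rho+n\theta'=-2\gamma\phi$ and $\zeta=\rho'/2+\beta\rho$. The
vector $X=(\rho,\theta,\phi,\zeta)$ satisfies
\begin{equation}\label{sys}
X'=AX,\qquad
A=\begin{pmatrix}
-2\beta&0&0&2\\
-4u&0&-2\gamma/n&0\\
2n&0&0&0\\
V+2n-8u^2-2\nu&2\gamma&-4\gamma u/n&-2\beta
\end{pmatrix}.
\end{equation}
We call $\gamma$ an {\it unstable eigenvalue} if $\re\gamma>0$ and (\ref{sys})
has a non-zero square integrable solution. These eigenvalues are symmetric
under complex conjugation.

They also lie in a bounded region. The functions $\chi_+=\psi_0(\rho+i\theta)$
and $\chi_-=\psi_0^*(\rho-i\theta)$ obey the Bogoliubov equations
\[
2h\chi_+=\mathcal H\chi_++\psi_0^2\chi_-,\qquad
-2h\chi_-=\mathcal H\chi_-+\psi_0^{*2}\chi_+ ,
\]
with $\mathcal H=-\frac12\partial_x^2+V+2n-\mu$. Take their scalar products
with $\chi_+$ and $\chi_-$ respectively. Since $\im h\ne0$, the imaginary parts
give $\|\chi_+\|=\|\chi_-\|$, and then
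\begin{equation}\label{bound}
2\,\im h\le\sup n,\qquad 2\,|\re h|\le\sup n-\inf\mathrm{spec}\,\mathcal H .
\end{equation}
At fixed $v$ these bounds are uniform over the families of obstacles considered
below.

\section{Perturbations outside the obstacle}\label{free}

\subsection{the recursion matrix}

Introduce
\begin{equation}\label{Y}
Y=-\frac v2+\begin{pmatrix}
u&-\beta&\gamma/n&0\\
0&-u&-1&1\\
n\nu/\gamma&-n&-u&n\beta/\gamma\\
\gamma&\nu&0&u
\end{pmatrix}.
\end{equation}
This is the recursion operator of the non-linear Schr\"odinger equation,
restricted to solutions of (\ref{sys}); its eigenvectors are the squared
eigenfunctions of the Lax pair. Substitution of (\ref{back}) shows that
\begin{equation}\label{lax}
Y'=AY-YA+V\,C,\qquad
CX=\left(-\theta,\ \rho,\ \frac{n(\zeta+\beta\rho)}{\gamma},\
\beta\theta-\frac{\gamma\phi}{n}\right).
\end{equation}
Thus $Y$ maps solutions to solutions wherever $V=0$.

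Put $z=y+v/2$ and $\alpha=z^2+(n-\mu)/2$. The equation $YX=yX$ is equivalent to
$\zeta=(z+u)\theta+\phi$ together with
\begin{equation}\label{alg}
\gamma\rho=\alpha\theta+(z-u)\phi,\quad
\gamma\theta=-\alpha\rho+\beta\phi,\quad
\gamma\phi=n\left[(z-u)\rho+\beta\theta\right].
\end{equation}
The characteristic polynomial of $Y$ is
$\gamma^2+\alpha^2-n[(z-u)^2+\beta^2]$. By (\ref{b}) this equals $P(y)-H$, with
\begin{equation}\label{P}
P(y)=q(y)^2-y^2,\qquad q(y)=y(y+v),\qquad H=b^2-\gamma^2 .
\end{equation}
Down-stream, $b=0$ and $Y$ is a constant matrix $Y_0$. A root $y$ of $P=h^2$
then gives the solution $X(y)e^{ikx}$, where
\begin{equation}\label{flat}
X(y)=\left(\gamma y,\,-y\,q(y),\,y^2,\,\gamma^2\right),\qquad k=-2h/y .
\end{equation}

\subsection{the four roots}

The polynomial $P$ has a local minimum $0$ at $y=0$, a negative minimum between
$-v-1$ and $-v+1$, and a local maximum at $y_*=1/w-w$. At this maximum
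\begin{equation}\label{thr}
P(y)-h_*^2=(y-y_*)^2\left[(y+w)^2-m_*^2\right].
\end{equation}
For $0<H<h_*^2$ the roots of $P=H$ are real and ordered as
\begin{equation}\label{order}
y_4<-v-1,\qquad 1-v<y_3<y_*<y_2<0<y_1 .
\end{equation}
The derivative $P'$ is positive at $y_1,y_3$ and negative at $y_2,y_4$, while
$q$ is positive at $y_1,y_4$ and negative at $y_2,y_3$. For $H>h_*^2$ the roots
$y_2$ and $y_3$ are complex conjugate. The frequency $2h_*$ is the threshold at
which the group velocity vanishes.

As $H$ decreases from $h_*^2$ along the real axis, $y_1$ meets $y_2$ at $H=0$,
and later $y_3$ meets $y_4$. There is no other multiple root for any complex
$H$. Hence the two factors
\[
G_H=(y-y_1)(y-y_2),\qquad F_H=(y-y_3)(y-y_4)
\]
are analytic in the $H$ plane cut along $[h_*^2,\infty)$ and continuous up to
each side of the cut. They have a common root only at $H=h_*^2$. Comparing
coefficients in $P-H=G_HF_H$, with $m=v+y_1+y_2$, one finds $m\ne0$ and
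\begin{equation}\label{G}
G_H=q-my+\frac{(m^2-1)(m-v)}{2m},\qquad
-H=\frac{(m^2-1)^2(m^2-v^2)}{4m^2}.
\end{equation}
The factor $F_H$ is obtained by changing $m$ into $-m$.

Since $m=v$ at $H=0$, the second relation shows that $m$ never equals $\pm1$ or
$-v$, and equals $v$ only at $H=0$. Its right-hand side increases from $-h_*^2$
to $+\infty$ on $[m_*,\infty)$. So $m\ge m_*$ for real $H\le h_*^2$, and
$m\to+\infty$ as $H\to-\infty$.

\subsection{decaying solutions}

We use one known property of the wake. Bottman, Deconinck and Nivala \cite{BDN}
proved that, for any stationary wave of periodic density of the free defocusing
cubic equation, the linearized equation has no spatially bounded mode with
$\re\gamma\ne0$. The same is true of a uniform flow, by the Bogoliubov
dispersion relation, and this covers the far up-stream behavior when $b=0$ or
$b^2=h_*^2$. For $\re\gamma>0$, the system (\ref{sys}) therefore has an
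exponential dichotomy on each side of the obstacle.

Let $S^-$ be the space of values at $x=-L$ of the solutions that decay at
$-\infty$. Let $S^+$ be the space of values at $x=L$ of those that decay at
$+\infty$. Both depend analytically on $\gamma$. We claim that
\begin{equation}\label{S}
S^-=\ker G_{b^2-\gamma^2}\big(Y(-L)\big),\qquad
S^+=\ker F_{-\gamma^2}(Y_0).
\end{equation}
Indeed, for real $\gamma\to+\infty$ the four roots behave as
$\gamma^{1/2}e^{\pm i\pi/4}$ and $-\gamma^{1/2}e^{\pm i\pi/4}$. The first pair
is $y_1,y_2$, because $m\to+\infty$. Along a solution that is an eigenvector of
$Y$, Eqs.~(\ref{sys}) and (\ref{alg}) give
\[
\frac{\phi'}{\phi}=2\,\frac{\gamma(z-u)+\alpha\beta}{(z-u)^2+\beta^2}
=\frac{2\gamma}{y}+O(1),
\]
uniformly in $x$. Modes 1 and 2 thus decay to the left, and modes 3 and 4 to the
right. This proves (\ref{S}) for large real $\gamma$. The relations $G(Y)S^-=0$
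and $F(Y_0)S^+=0$ extend analytically to $\re\gamma>0$, where both kernels have
dimension two, and the claim follows.

We can now apply the standard theory of the Evans function \cite{San}. When the
two dichotomies have matching dimensions, as here, the spectrum consists of the
values of $\gamma$ for which a solution connects $S^-$ to $S^+$. The algebraic
multiplicity of such an eigenvalue is the order of the zero of the matching
determinant. A flow without unstable eigenvalue therefore has no spectrum in
$\re\gamma>0$, and we call it spectrally stable. On the imaginary $\gamma$ axis,
$S^\pm$ will denote the limits from the right half plane.

\subsection{the flux}

For real $h\ne0$ consider the Hermitian form
\begin{equation}\label{J}
\J(X,\tilde X)=-\frac n\gamma\,(\rho\tilde\zeta^*-\zeta\tilde\rho^*)
-\theta\tilde\phi^*-\phi\tilde\theta^* ,
\end{equation}
which is proportional to the energy flux. Equation~(\ref{sys}) shows that it is
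independent of $x$ on solutions, also across the obstacle.
Equation~(\ref{Y}) shows that $\J(YX,\tilde X)=\J(X,Y\tilde X)$. Eigenvectors
with eigenvalues $y$ and $\tilde y$ are therefore orthogonal unless
$\tilde y=y^*$. In particular a single mode with non-real $y$ carries no flux.
For the down-stream modes,
\begin{equation}\label{Jflat}
\J\big(X(y),X(y^*)\big)=y^2P'(y).
\end{equation}

From now on $y_j$ denotes a down-stream root ($H=h^2$) and $\hat y_j$ an
up-stream root ($H=h^2+b^2$). We write $q_j=q(y_j)$, $P_j'=P'(y_j)$ and
$k_j=-2h/y_j$.

\section{The weak obstacle}\label{weak}

Fix $v$ and take $V=\eta\,U$ with $\eta\to0^+$. The choices $U=\pm\delta$ are
allowed. We set
\[
\hat U(k)=\int U(x)e^{-ikx}dx,\qquad g=-\hat U(0),\qquad k_0=2\sqrt{v^2-1}.
\]
The quantities $n-1$, $\beta$ and $\nu$ are $O(\eta)$ on the whole line. To first
order, $a=\sqrt n-1$ obeys $a''+k_0^2a=2\eta U$, and (\ref{b}) reduces to
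$b^2=(a'^2+k_0^2a^2)/4$. Hence
\begin{equation}\label{bweak}
b^2=\eta^2|\hat U(k_0)|^2+O(\eta^3).
\end{equation}

Let $T(x)$ be the propagator of (\ref{sys}) from $L$ to $x$, and put
$\hat Y=T(-L)^{-1}Y(-L)T(-L)$. By (\ref{S}), an unstable eigenvalue corresponds
to a vector $X\ne0$ with
\begin{equation}\label{match}
G_{b^2-\gamma^2}(\hat Y)X=0,\qquad F_{-\gamma^2}(Y_0)X=0 .
\end{equation}
Integration of (\ref{lax}) gives, locally uniformly in $\gamma\ne0$,
\begin{equation}\label{K}
\hat Y=Y_0+\eta K+O(\eta^2),\qquad K=-\int U\,T_0^{-1}C_0T_0\,dx ,
\end{equation}
where the index $0$ refers to $\eta=0$. For $U=\pm\delta$ the same formula
follows from the jump $\zeta(0^-)=\zeta(0^+)+b\rho(0)$.

\subsection{away from the threshold}

By (\ref{bound}) the unstable eigenvalues remain bounded as $\eta\to0$. Suppose
that they accumulate at a point $\gamma\ne0$. Passing to the limit in
(\ref{match}) with $\|X\|=1$, we see that $G_{-\gamma^2}$ and $F_{-\gamma^2}$
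have a common root. Thus $h=\pm h_*$.

Suppose next that they accumulate at $\gamma=0$. There $y_{3,4}\to-v\pm1$, so
by (\ref{flat}) the vectors of $S^+$ satisfy
$|\rho|+|\zeta|=O(\gamma)\|X\|$. This estimate persists up to $x=-L$, because
$\theta$ and $\phi$ enter the equations for $\rho$ and $\zeta$ only with a
factor $\gamma$. Take $\|X(-L)\|=1$.

The only term of $YX$ that contains $1/\gamma$ is
$\varepsilon=n(\beta\zeta+\nu\rho)/\gamma$, and it is $O(\eta)$. The
corresponding term of $Y(YX)$ equals $n\beta\rho+\nu\phi+(u-v/2)\varepsilon$,
which is also $O(\eta)$. Since $G_H(y)\to y^2$, the components $(\theta,\phi)$
of $G(Y)X$ are
\[
\begin{pmatrix}v&1\\1&v\end{pmatrix}^{2}
\begin{pmatrix}\theta\\ \phi\end{pmatrix}+o(1).
\]
This cannot vanish, because $v>1$ and $|\theta|^2+|\phi|^2\to1$. By conjugation
symmetry, it only remains to study the neighborhood of $h=h_*$.

\subsection{near the threshold}

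Define a real analytic coordinate $y(s)=y_*+s+O(s^2)$ by
\[
P(y(s))=h_*^2-\kappa s^2,\qquad \kappa=(w^2-1)(2w^2+1)/w^2 .
\]
Then $y_2=y(s)$, $y_3=y(-s)$ and $\hat y_2=y(\hat s)$, with
\begin{equation}\label{ss}
\kappa s^2=h_*^2-h^2,\qquad \kappa(s^2-\hat s^2)=b^2 .
\end{equation}
For $\im h>0$, both $s$ and $\hat s$ lie in the fourth quadrant.

The components of $X(y)$ form a basis of the polynomials of degree at most
three. Each such polynomial $p$ therefore defines a linear form
$\langle p,\cdot\rangle$ through $\langle p,X(y)\rangle=p(y)$ for all $y$. If
$\deg p\le2$, then $\langle p,Y_0X\rangle=\langle yp,X\rangle$. The polynomials
$p_j=(P-h^2)/(y-y_j)$ give the left eigenvectors of $Y_0$, and $S^+$ is the
common kernel of $p_1$ and $p_2$.

We need the matrix elements of $K$. For $0<h<h_*$, Eq.~(\ref{Jflat}) gives
$\langle p_j,X\rangle=\J(X,X(y_j))/y_j^2$. From (\ref{lax}) and (\ref{J}) one
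finds $\J(C_0X(y_l),X(y_j))=\gamma(q_j+q_l)(y_j-y_l)$. Therefore
\begin{equation}\label{Kjl}
\langle p_j,KX(y_l)\rangle=\frac{\gamma(y_l-y_j)(q_j+q_l)}{y_j^2}
\int U(x)\,e^{i(k_l-k_j)(x-L)}dx .
\end{equation}
This extends to $h=h_*$ by continuity.

Let $\hat X_l$ ($l=1,2$) be the eigenvector of $\hat Y$ for the eigenvalue
$\hat y_l$, normalized by $\langle1,\hat X_l\rangle=1$. It is determined by the
three equations $\langle y^j,(\hat Y-\hat y_l)\hat X_l\rangle=0$, $j=0,1,2$,
which form an invertible triangular system at $\eta=0$. Hence $\hat X_l$ is
analytic in $(\hat y_l,h)$, even at the threshold, and
\begin{equation}\label{Xi}
\hat X_l=X(\hat y_l)+\eta\,\Xi_l+O(\eta^2),\qquad
\langle(y-\hat y_l)p,\Xi_l\rangle=-\langle p,KX(\hat y_l)\rangle
\end{equation}
for $\deg p\le2$.

The matching determinant is that of the $2\times2$ matrix
$\langle p_j,\hat X_l\rangle$. Its first diagonal entry is $P_1'+O(\eta)\ne0$,
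and its off-diagonal entries are $O(\eta)$. The eigenvalues are thus the zeros
of
\begin{equation}\label{d}
d=\langle p_2,\hat X_2+c\hat X_1\rangle,\qquad
c=-\frac{\langle p_1,\hat X_2\rangle}{\langle p_1,\hat X_1\rangle}=O(\eta).
\end{equation}
We have $d=p_2(\hat y_2)+\eta\langle p_2,\Xi_2\rangle+O(\eta^2)$, where
\[
p_2(\hat y_2)=\frac{P(\hat y_2)-P(y_2)}{\hat y_2-y_2}
=-\kappa(s+\hat s)+O(|s|^2+|\hat s|^2).
\]
To evaluate the second term at $s=\hat s=0$, use (\ref{Xi}) with
$p=(y-y_1)(y-y_4)$. For $h<h_*$ this polynomial equals $(p_2-p_3)/(y_2-y_3)$.
The limit $h\to h_*$ in (\ref{Kjl}) then gives
\[
\langle p_2,\Xi_2\rangle=2\gamma\,q(y_*)\hat U(0)/y_*^2=-2iw\sqrt{w^2-1}\,g .
\]
With $r=s+\hat s$ we arrive at
\begin{equation}\label{dexp}
d=-\kappa(r+i\eta r_0)+O(\eta^2+|s|^2+|\hat s|^2),\qquad
\sqrt\kappa\,r_0=\frac{2w^2g}{\sqrt{2w^2+1}} .
\end{equation}

Since $s$ and $\hat s$ lie in the same quadrant, $|r|$ is at least as large as
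each of $|s|$, $|\hat s|$ and $|s-\hat s|$. An unstable eigenvalue must
therefore satisfy
\[
r=-i\eta r_0+O(\eta^2),\qquad \im r\le0,\qquad \kappa|r|^2\ge b^2 .
\]
By (\ref{bweak}), these conditions are incompatible for small $\eta$ if
$\sqrt\kappa\,r_0<|\hat U(k_0)|$. The flow is then spectrally stable.

Assume now the opposite strict inequality, and put
$\vartheta=|\hat U(k_0)|/(\sqrt\kappa\,r_0)<1$. By (\ref{ss}),
$2s=r+b^2/(\kappa r)$ and $2\hat s=r-b^2/(\kappa r)$. So $d$ is an analytic
function of $r$ in a disc centered at $-i\eta r_0$, of radius a small constant
times $\eta$. By Rouch\'e's theorem it has exactly one zero there. This zero is
simple, and at it
\begin{equation}\label{szero}
s=-\tfrac i2\eta r_0(1-\vartheta^2)+O(\eta^2),\qquad
\hat s=-\tfrac i2\eta r_0(1+\vartheta^2)+O(\eta^2).
\end{equation}
The corresponding value $h_0$ exceeds $h_*$ by an amount of order $\eta^2$, and
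$\im h_0=O(\eta^3)$. If $\im h_0>0$, then (\ref{ss}) and (\ref{szero}) put $s$
and $\hat s$ in the fourth quadrant, and the zero is an unstable eigenvalue.

\subsection{growth rate}

We obtain $\im h_0$ from the conservation of the flux at the real point
$h=\re h_0$. The function $d(h)$ is analytic and $O(\eta)$ in a disc of radius
of order $\eta^2$ around $h_0$. By (\ref{ss}) and (\ref{dexp}), its derivative at
$h_0$ is $h_*(1/s+1/\hat s)(1+O(\eta))$. Therefore
\begin{equation}\label{dre}
d(\re h_0)=\frac{4h_*\,\im h_0}{\eta r_0(1-\vartheta^4)}+O(\eta^3)=O(\eta^2).
\end{equation}

Consider $X=\hat X_2+c\hat X_1$ at this frequency. Since $\hat y_2$ is not real,
its flux is $|c|^2y_1^2P_1'+O(\eta^3)$.

The same flux can be computed down-stream. Write $X=\sum_jc_jX(y_j)$, with
$c_j=\langle p_j,X\rangle/P_j'$. Here $c_1=0$, while $c_2=d/P_2'$ and $c_4$ are
$O(\eta)$. The normalization $\sum_jc_j=1+c$ then gives $c_3=1+O(\eta)$. By
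(\ref{Jflat}) the flux equals $|c_4|^2y_4^2P_4'+2\,\re(y_2^2\,d\,c_3^*)$.
Equating the two expressions,
\begin{equation}\label{bal}
2y_*^2\,\re d=|c|^2y_1^2P_1'+|c_4|^2y_4^2|P_4'|+O(\eta^3).
\end{equation}

The two amplitudes follow from
$(\hat y_2-y_j)\langle p_j,\hat X_2\rangle
=\langle p_j,(\hat Y-Y_0)\hat X_2\rangle$ and from (\ref{Kjl}). Up to
$O(\eta^3)$, the right-hand side of (\ref{bal}) is
\[
\eta^2h_*^2\sum_{j=1,4}
\frac{(q_j+q_2)^2\,|\hat U(k_j-k_2)|^2}{y_j^2\,|P_j'|},
\]
evaluated at $h=h_*$. There Eq.~(\ref{thr}) gives $y_{1,4}=-w\pm m_*$,
$q_j+q_2=-y_j/w$, $|P'_{1,4}|=2m_*(m_*\mp1/w)^2$ and $|k_{1,4}-k_2|=Q_\pm$, with
\begin{equation}\label{Q}
Q_\pm=2\sqrt{w^2-1}\,\left(2\pm m_*/w\right).
\end{equation}
Combining this with (\ref{dre}), the growth rate $\Gamma=2\,\im h_0$ is
\begin{equation}\label{rate}
\Gamma=\frac{\eta^3\,w^4g\,(1-\vartheta^4)}{4m_*(w^2-1)(2w^2+1)}
\left[\frac{|\hat U(Q_+)|^2}{(m_*w-1)^2}
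+\frac{|\hat U(Q_-)|^2}{(m_*w+1)^2}\right]+O(\eta^4).
\end{equation}
We have proved the following.

\medskip\noindent{\bf Result 1.} {\it Fix $v>1$ and $U$, and consider the
inequality
\begin{equation}\label{crit}
-\frac{2w^2}{\sqrt{2w^2+1}}\int U(x)\,dx\;>\;
\left|\hat U\big(2\sqrt{v^2-1}\,\big)\right| .
\end{equation}
If the opposite strict inequality holds, the C-solution in the potential
$\eta U$ is spectrally stable for all sufficiently small $\eta>0$. If
(\ref{crit}) holds and $\hat U(Q_+)$, $\hat U(Q_-)$ are not both zero, then for
all sufficiently small $\eta>0$ it has exactly two unstable eigenvalues. They
are simple and complex conjugate, with frequency $2h_*+O(\eta^2)$ and growth
rate (\ref{rate}).}

\medskip
Every barrier $U\ge0$, $U\ne0$, falls in the stable case. Every well $U\le0$,
$U\ne0$, satisfies (\ref{crit}), because $|\hat U(k_0)|\le|\hat U(0)|$ and the
prefactor is larger than $2/\sqrt3$.

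\section{The $\delta$ peak of arbitrary strength}\label{delta}

We now take $V=\lambda\,\delta(x)$ with $0<|\lambda|\le h_*$, and $b=-\lambda$.
The components $\rho,\theta,\phi$ are continuous at the origin, and
$\zeta^-=\zeta^++b\rho$, where $\pm$ refers to $x=0^\pm$. At $x=0^-$,
\begin{equation}\label{Yb}
YX=\left(\gamma\phi-b\theta,\ \zeta-\phi-v\theta,\
b\zeta/\gamma-\theta-v\phi,\ \gamma\rho\right).
\end{equation}
The same formula with $b=0$ holds at $x=0^+$.

\subsection{the eigenvalue equation}

Let $m$ and $M$ be the values of the function $m(H)$ of Eq.~(\ref{G}) at
$H=-\gamma^2$ and at $H=\lambda^2-\gamma^2$. The combinations $\phi\mp\theta$ of
the equations $G(Y)X=0$ and $F(Y_0)X=0$ read
\begin{align*}
S^-:\quad \phi\mp\theta&=\pm2A_\pm\left[\rho-(M\mp1)\zeta^-/\gamma\right],&
A_\pm&=\frac{M(\gamma\mp b)}{(M\mp1)^2(M+v)},\\
S^+:\quad \phi\mp\theta&=\pm2B_\pm\left[\rho+(m\pm1)\zeta^+/\gamma\right],&
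B_\pm&=\frac{m\gamma}{(m\pm1)^2(m-v)}.
\end{align*}
Each pair of equations is independent, and so defines the corresponding space.
This remains true on the imaginary axis for $\gamma\ne0$.

Eliminating $\phi$ and $\theta$ leaves two equations for $\rho$ and
$\zeta^+/\gamma$. Up to a sign, their determinant is
\begin{align*}
2A_+A_-+2B_+B_-
&+A_+B_-\left[m+M-2-(m-1)(M-1)b/\gamma\right]\\
&-A_-B_+\left[m+M+2-(m+1)(M+1)b/\gamma\right].
\end{align*}
By (\ref{G}), $4A_+A_-=(M-v)/(M+v)$ and $4B_+B_-=(m+v)/(m-v)$. After
multiplication by the non-zero factor $(M+v)(m-v)/(mM)$ the determinant becomes
\begin{equation}\label{D}
D(\gamma)=1+\frac{v^2}{mM}+\sum_\pm\frac{\lambda\pm\gamma}{(m\mp1)(M\mp1)}
\left(\lambda+\frac{\gamma}{m\mp1}+\frac{\gamma}{M\mp1}\right).
\end{equation}
The unstable eigenvalues are exactly the zeros of this algebraic function in
$\re\gamma>0$. It is jointly continuous in $(\gamma,\lambda)$ for
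$\re\gamma\ge0$ and $|\lambda|\le h_*$. We now show that it has no zero on the
real half axis, nor on the imaginary axis.

\subsection{real $\gamma\ge0$}

Here $m,M\ge m_*$. Put $\Pi=mM$, $\Sigma=m+M$ and $\Delta=(m^2-1)(M^2-1)$.
Expanding (\ref{D}),
\[
D=1+\frac{v^2}{\Pi}+\frac{2\lambda^2(\Pi+1)}{\Delta}
+\frac{4\gamma\lambda\Sigma(\Pi^2-1)
+4\gamma^2\left[\Sigma^2(\Pi-1)-\Delta\right]}{\Delta^2}.
\]
Since $\Delta\le(\Pi-1)^2\le\Sigma^2(\Pi-1)/4$, the coefficient of $\gamma^2$ is
at least $3\Sigma^2(\Pi-1)/\Delta^2$. Completing the square in $\gamma$ gives
\[
D>1+\frac{2\lambda^2R}{\Pi-1}\left(1-\frac{2R}{3}\right),\qquad
R=\frac{\Pi^2-1}{\Delta}=1+\frac1{m^2-1}+\frac1{M^2-1}.
\]
We have $0<R-1\le1/(w^2-1)$ and $\Pi-1\ge2(w^2-1)$. Using
$1-2R/3>-2(R-1)/3$ we obtain
\begin{equation}\label{pos}
D>1-\frac{2\lambda^2w^2}{3(w^2-1)^3}=1-\frac{2\lambda^2}{3h_*^2}\ge\frac13 .
\end{equation}

\subsection{high frequency: $h>h_*$}

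For real $h>0$ we have $H=h^2+b^2>0$, and $S^-$ is spanned by the eigenvectors
\[
\left(Hy,\ y^2[\gamma(y+v)-b],\ y^2[b(y+v)-\gamma],\ \gamma H\right),
\qquad y=\hat y_1,\ \hat y_2 ,
\]
of (\ref{Yb}). By (\ref{J}), the flux of such a vector is $Hy^2P'(y)$ when $y$
is real.

Suppose that $D=0$ at some $h>h_*$. The roots $\hat y_2$ and $y_3$ are then not
real. The up-stream flux comes from mode 1 alone and is non-negative. The
down-stream flux comes from mode 4 alone and is non-positive. Both modes must
therefore be absent.

So we may take $X^+=X(y)$ with $y=y_3$, and
$X^-=(\gamma y,-yq,y^2,\gamma^2+b\gamma y)$ must be an eigenvector of
(\ref{Yb}). The first component fixes the eigenvalue, $\hat y_2=y+bq/\gamma$.
With $q^2+\gamma^2=y^2$, the second component then reduces to $by^3=0$. This is
impossible.

\subsection{low frequency: $0<h\le h_*$}

In this range, waves of both signs of the energy leave the obstacle, and the
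conservation of $\J$ gives no contradiction. We use instead the form
\[
\mathcal Q=\J\big(q(Y)X,X\big),\qquad q(Y)=Y^2+vY .
\]
The weight $q$ reverses the sign of the contribution of modes 2 and 3. On $S^-$
we have $\mathcal Q\ge0$. Indeed $qP'>0$ at $\hat y_1$, and $\hat y_2$ is either
real, with $qP'\ge0$, or not real, in which case it does not contribute.

Unlike $\J$, the form $\mathcal Q$ jumps at the obstacle. From (\ref{Yb}) and
(\ref{J}),
\[
\mathcal Q=2\,\re\!\left[\theta(\zeta-b\rho)^*-\theta\phi^*
+\gamma\phi\rho^*\right]
+v\left(|\rho|^2-|\theta|^2-|\phi|^2\right)-\frac{2b}{h}\,\im(\zeta\phi^*).
\]
Since $\zeta^--b\rho=\zeta^+$, this gives
\begin{equation}\label{jump}
\mathcal Q(0^-)=\mathcal Q(0^+)
-\frac{2b}{h}\,\im\!\left[(\zeta^++b\rho)\phi^*\right].
\end{equation}
Insert a vector $X^+=c_3X(y_3)+c_4X(y_4)$ of $S^+$. Using (\ref{flat}) and
(\ref{Jflat}),
\begin{align}\label{form}
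\mathcal Q(0^-)={}&\sum_{j=3,4}y_j^2\left(q_jP_j'+2b^2y_j\right)|c_j|^2
\nonumber\\
&+2\,\re\left\{c_3c_4^*\left[b^2y_3y_4(y_3+y_4)-ibh(y_4^2-y_3^2)\right]\right\}.
\end{align}

We claim that this form is negative definite. Put $a_j=-y_j>0$. Both diagonal
terms are negative, and $q_3P_3'\le0$. Dropping $q_3P_3'$ and computing the
determinant, it is enough to show that
\begin{equation}\label{ineq}
2a_3q_4|P_4'|>b^2(a_4-a_3)^2+\frac{h^2(a_4^2-a_3^2)^2}{a_3^2a_4^2}.
\end{equation}
Three facts are needed.
\begin{itemize}
\item[(i)] Since $q_j^2=h^2+a_j^2$, we have $|q_3|<q_4$ and $a_4<q_4$. Also
$a_4-a_3=|q_3|/a_3+q_4/a_4<2q_4/a_3$.
\item[(ii)] Both $b^2$ and $h^2$ are at most $h_*^2=w|y_*|^3\le wa_3^3$.
\item[(iii)] We have $|P_4'|=2a_4(q_4+h^2/a_4^2)>2a_4q_4$, and $a_4>v+1>2w$.
\end{itemize}
By (i) and (ii), the right-hand side of (\ref{ineq}) is smaller than
$4wa_3q_4^2+wa_3a_4^2<5wa_3q_4^2$. By (iii), the left-hand side is larger than
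$8wa_3q_4^2$. This proves the claim.

A non-zero solution issued from $S^+$ thus has $\mathcal Q(0^-)<0$, and cannot
belong to $S^-$. Hence $D\ne0$. Negative values of $h$ follow by conjugation.

\subsection{number of unstable modes}

For $0<|\lambda|\le h_*$, the function $D$ does not vanish on the imaginary
axis, origin included. Its zeros in the right half plane are uniformly bounded
by (\ref{bound}). By the argument principle their number is constant on each of
the intervals $0<\lambda\le h_*$ and $-h_*\le\lambda<0$.

Result 1, applied to $U=\pm\delta$, gives this number for small $|\lambda|$. It
is zero on the first interval and two on the second. By (\ref{pos}) the two
zeros are never real, so they are conjugate and simple. This establishes the
main result.

\medskip\noindent{\bf Result 2.} {\it Let $v>1$ and
$0<|\lambda|\le(w^2-1)^{3/2}/w$, which is the whole range of existence of the
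C-solution in the potential $\lambda\,\delta(x)$. If $\lambda>0$ the flow is
spectrally stable. If $\lambda<0$ its spectrum in $\re\gamma>0$ consists of
exactly two simple, non-real, complex conjugate eigenvalues, which are the
zeros of (\ref{D}).}

\medskip
In the unstable cases of Results 1 and 2, arbitrarily small perturbations
produce a finite change of the density under the full equation (\ref{gp}). This
is shown in the Appendix.

\section{Experimental considerations}\label{exp}

A bend of the guide creates a potential that is nowhere positive \cite{LP}. It
therefore always satisfies (\ref{crit}). For an arc of constant curvature and
length $\ell$, the leading term of (\ref{rate}) vanishes only if $Q_+\ell$ and
$Q_-\ell$ are both multiples of $2\pi$. Apart from this coincidence, a
sufficiently gentle arc makes the beam unstable.

The estimates of Sec.~\ref{weak} depend on $U$ only through $L$, $\int|U|$ and
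the margins by which the conditions of Result 1 hold. With the same exception,
they therefore cover the weak end of the lines of perfect transmission of a
square well, where $\hat U(k_0)\to0$. Flows on these lines were reported stable
in the simulations of Ref.~\cite{Huy}. A growth rate of order $\eta^3$ can,
however, easily go unnoticed over a finite time.

For a weak narrow well, the leading term of (\ref{rate}) has the limiting forms
\[
\Gamma\simeq\frac{7\,|\lambda|^3}{128\,(v-1)^3}\quad(v\to1),\qquad
\Gamma\simeq\frac{2\sqrt2\,|\lambda|^3}{v^5}\quad(v\to\infty).
\]
The second has a simple interpretation. Two atoms of the beam collide; one falls
into the bound state of the well, and the other leaves with velocity
$\pm\sqrt2\,v$. The obstacle absorbs the momentum $(2\mp\sqrt2)v$, which is the
limit of $Q_\mp$.

The instability of a weak well is thus negligible at the Mach numbers of order
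$10^3$ discussed in Ref.~\cite{LP}, but not at moderate ones. For $v=1.7$ one
has $w=5/4$, $h_*\simeq0.34$ and $\Gamma\simeq0.24\,|\lambda|^3$. Take
$\lambda=-0.2$ and a mean field energy of $2\pi\hbar\times1$~kHz. The leading
term then gives a growth time of the order of $0.1$~s. The signature is a
growing density oscillation near the frequency $2h_*$, which disappears when the
sign of the detuning of the laser is reversed.

\section{Conclusions}\label{conc}

The existence of a stationary supersonic flow does not imply that the beam can
stay in it. For a point obstacle, the domain of existence does not depend on the
sign of the potential, yet stability is decided by this sign alone. For a weak
obstacle of any shape it is decided by (\ref{crit}), and the growth rate is
cubic in the strength.

Several questions remain open. On the repulsive side we have proved spectral
stability only. Result 1 leaves aside the case of equality in (\ref{crit}), and
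the case where (\ref{crit}) holds but $\hat U(Q_+)=\hat U(Q_-)=0$. We have not
treated obstacles that are both strong and extended, nor the high density
regime, in which the equation is not integrable. Finally, it would be
interesting to know whether the unstable oscillation saturates into a
time-periodic flow.

\appendix
\section{Non-linear instability}

We follow the method of Grenier \cite{Gre}. Write $\psi=\psi_0+\chi$, so that
$\partial_t\chi=\mathcal L\chi+N(\chi)$. The non-linearity $N$ is a sum of
quadratic and cubic terms in $(\chi,\chi^*)$, which are continuous on
$H^1(\mathbb R)$. The real-linear operator $\mathcal L$ differs from
$-i(-\frac12\partial_x^2+V)$ by an operator bounded on $H^1$. Hence
$\|e^{t\mathcal L}\|_{H^1}=O(e^{\Lambda t})$ for some $\Lambda$ and all $t\ge0$.

In the unstable cases of Results 1 and 2, the spectrum of the complexified
$\mathcal L$ in the right half plane is $\{\sigma,\sigma^*\}$, with
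$\re\sigma=\Gamma>0$. We look for an approximate solution
\[
\chi_{\rm app}=\sum_{1\le j+l\le J}\chi_{jl}\,e^{(j\sigma+l\sigma^*)t},
\]
whose terms with $j+l=1$ are the unstable mode and its conjugate. For
$j+l\ge2$, the equation expresses $(j\sigma+l\sigma^*-\mathcal L)\chi_{jl}$ in
terms of lower orders. It can be solved in $H^1$, because the real part of
$j\sigma+l\sigma^*$ exceeds $\Gamma$. The remaining error is
$O(e^{(J+1)\Gamma t})$ as $t\to-\infty$.

Choose $J$ such that $(J+1)\Gamma>\Lambda$, and write the Duhamel formula for
$\chi-\chi_{\rm app}$ starting from $t=-\infty$. Use the norm
$\sup_{t\le t_0}e^{-(J+1)\Gamma t}\|\cdot\|_{H^1}$. On a fixed large ball the
non-linear terms have Lipschitz constant $O(e^{\Gamma t_0})$, so the map is a
contraction when $t_0$ is sufficiently negative. We obtain an exact solution of
(\ref{gp}) that tends to $\psi_0$ as $t\to-\infty$, with
\[
|\psi|^2=n+2n\,\re(\rho\,e^{\sigma t})+O(e^{2\Gamma t}).
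\]
The component $\rho$ of the mode is not identically zero. Otherwise (\ref{sys})
and the decay at infinity would force $X=0$. The density therefore differs from
$n$ at some fixed time $t_1\le t_0$. Taking as initial data the same solution at
earlier and earlier times, we get perturbations of arbitrarily small $H^1$ norm
$\epsilon$ that reach this fixed deviation in a time
$\Gamma^{-1}\ln(1/\epsilon)+O(1)$.

\begin{thebibliography}{99}
\bibitem{LP} P. Leboeuf and N. Pavloff, Phys. Rev. A {\bf 64}, 033602 (2001).
\bibitem{Hak} V. Hakim, Phys. Rev. E {\bf 55}, 2835 (1997).
\bibitem{Mar} M. Mari\c{s}, Proc. Roy. Soc. Edinburgh A {\bf 133}, 409 (2003).
\bibitem{ALM} D. Arcoya, S. L\'opez-Mart\'{\i}nez and M. Mart\'{\i}nez-Teruel,
arXiv:2612.21901.
\bibitem{ILR} I. Ianni, S. Le Coz and J. Royer, SIAM J. Math. Anal. {\bf 49},
1060 (2017).
\bibitem{AC} P. Antonelli and M. Caliaro, arXiv:2607.07115.
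\bibitem{Pav} N. Pavloff, Phys. Rev. A {\bf 66}, 013610 (2002).
\bibitem{Huy} J. Huynh, F. H\'ebert, P.-\'E. Larr\'e and M. Albert, Europhys.
Lett. {\bf 143}, 46005 (2023).
\bibitem{Les} A. M. Leszczyszyn, G. A. El, Yu. G. Gladush and A. M. Kamchatnov,
Phys. Rev. A {\bf 79}, 063608 (2009).
\bibitem{KP} A. M. Kamchatnov and N. Pavloff, Phys. Rev. A {\bf 85}, 033603
(2012).
\bibitem{Par} A. Paris-Mandoki, J. Shearring, F. Mancarella, T. M. Fromhold,
A. Trombettoni and P. Kr\"uger, arXiv:1505.00358.
\bibitem{MP} F. Michel and R. Parentani, Phys. Rev. A {\bf 91}, 053603 (2015).
\bibitem{KB} J. S. Keeler and M. G. Blyth, arXiv:2403.06933.
\bibitem{BHL} S. Corley and T. Jacobson, Phys. Rev. D {\bf 59}, 124011 (1999);
S. Finazzi and R. Parentani, New J. Phys. {\bf 12}, 095015 (2010).
\bibitem{CPV} S. Cuccagna, D. Pelinovsky and V. Vougalter, Comm. Pure Appl.
Math. {\bf 58}, 1 (2005).
\bibitem{BDN} N. Bottman, B. Deconinck and M. Nivala, J. Phys. A {\bf 44},
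285201 (2011).
\bibitem{GP} T. Gallay and D. Pelinovsky, J. Differential Equations {\bf 258},
3607 (2015).
\bibitem{KS} T. Kapitula and B. Sandstede, SIAM J. Math. Anal. {\bf 33}, 1117
(2002).
\bibitem{San} B. Sandstede, {\it Stability of travelling waves}, in Handbook of
Dynamical Systems, Vol.~2 (Elsevier, 2002), p.~983.
\bibitem{Gre} E. Grenier, Comm. Pure Appl. Math. {\bf 53}, 1067 (2000).
\end{thebibliography}

\end{document}
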